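\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\ad}{ad}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Type II vertex operators and creation algebras]
{Type II vertex operators of $U_q\bigl(\widehat{gl}(m\vert n)\bigr)_1$:\\
Infinite-dimensional modules and creation algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Type II vertex operators associated with a one-parameter family of
infinite-dimensional evaluation modules are constructed on level-one Fock
modules of $U_q\bigl(\widehat{gl}(m\vert n)\bigr)$. The construction applies to
all $m,n\geq1$ with $m+n\geq3$ and to every affine Dynkin diagram. The
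commutation relations are proved. For $gl(2\vert2)$ and parameter zero, this
establishes Gade's conjecture on the existence and commutation relations of such
operators. At parameter zero the module is reducible, and the commutation
relations contain linear terms not noticed before. The full R-matrix is shown to
be regular at $q=0$ and its limit is given in closed form. The limit defines a
creation algebra whose normal forms are in bijection with the infinite
configurations, in every rank.
\end{abstract}
\maketitle

\section{Introduction}

In the algebraic approach to vertex models \cite{dav,jm}, quasi-particles are
created by type II vertex operators. At $q=0$ their commutation relations
degenerate to those of a creation algebra, whose normal forms enumerate the
configurations \cite{naka}. Gade applied this scheme to a model based on
$U_q\bigl(\widehat{gl}(2\vert2)\bigr)$ \cite{gade1,gade2}. In \cite{gade2} the
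infinite configurations obeying one boundary condition are matched with the
normal forms of two creation algebras. The corresponding vertex operators have to
be associated with an infinite-dimensional reducible module $\mathring V$. Two of
their components are written in terms of free bosons there, and several necessary
conditions are verified. Their existence and their commutation relations are
stated as Conjecture 2 of \cite{gade2}.

Level-one boson realizations, with vertex operators for the vector representation
and its dual, are given in \cite{ksu} for the standard Dynkin diagram and in
\cite{zhang,yz} for the diagram with only odd nodes. The commutation relations of
these operators are treated in \cite{yz,koj1}. Finite-dimensional typical modules
of $U_q\bigl(\widehat{sl}(N\vert1)\bigr)$ are considered in \cite{koj2}.
R-matrices of irreducible $q$-oscillator modules and their spectral
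decompositions are obtained in \cite{kl}. None of these results yields a vertex
operator for $\mathring V$.

Here the conjecture is proved and extended in two directions. The algebra is
replaced by $U_q\bigl(\widehat{gl}(m\vert n)\bigr)$, and $\mathring V$ by a family
of modules depending on a complex parameter $\lambda$. The parameter is also what
makes the proof work. For generic $\lambda$ the module has a short presentation,
and the intertwining conditions reduce to two identities between three fields.
The case $\lambda=0$ follows by specialisation. The R-matrix is then obtained
from the vertex operators themselves.

The main results are Theorem~\ref{T:vo} (existence), Theorem~\ref{T:zf}
(commutation relations) and Theorem~\ref{T:lim} (the limit $q\to0$). Conjecture 2
of \cite{gade2} is Corollary~\ref{C:gade}. Theorem~\ref{T:bij} extends the
bijection of \cite{gade2} to all ranks. As in \cite{gade2}, the limit $q\to0$ is
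taken in the coefficients of the commutation relations, and no limit of the
operators is asserted. Conjectures 1 and 3 of \cite{gade2}, on characters and on
the transfer matrix, are not addressed. Neither are the operators for the dual
module $\mathring V^*$.

Section~\ref{S:model} fixes the algebra, the Fock modules and the configurations.
The creation algebras are introduced in section~\ref{S:cre}.
Sections~\ref{S:vo}--\ref{S:lim} contain the three main theorems, and
section~\ref{S:22} specialises them to $gl(2\vert2)$. A lemma on products of
fields and a lemma on tensor products are proved in the appendices.

\section{The model}\label{S:model}

\subsection{The quantum affine superalgebra}

Let $0<|q|<1$, fix $\ln q$, and put $[x]=(q^x-q^{-x})/(q-q^{-1})$. Let $m,n\geq1$
and $N=m+n\geq3$. The \emph{letters} $l=1,\dots,N$ are read modulo $N$ and carry
signs $s_l$. There are $m$ \emph{fermionic} letters with $s_l=1$ and $n$
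\emph{bosonic} letters with $s_l=-1$. The only assumption is
\[
s_1=1,\qquad s_2=-1 .
\]
Every affine Dynkin diagram of $gl(m\vert n)$ has such a labelling. Put
$(\ve_k,\ve_l)=s_l\delta_{kl}$ and $\alpha_j=\ve_j-\ve_{j+1}$ for $j\in\Z/N$. The
node $j$ is odd if $s_j\neq s_{j+1}$. Commutators and tensor products are graded,
and $|X|$ is the parity of $X$.

The Hopf superalgebra $U$ is generated by $e_j,f_j$ of weights $\pm\alpha_j$
$(j\in\Z/N)$, by $q^h$ $(h\in\bigoplus\Z\ve_l)$ and by $K_0^{\pm1}$. Here
$K_0q^{-\alpha_0}$ is central, $K_j=q^{\alpha_j}$ for $j\neq0$, and
\begin{gather*}
[e_i,f_j]=\delta_{ij}\frac{K_j-K_j^{-1}}{q-q^{-1}},\\
\Delta(e_j)=e_j\otimes1+K_j\otimes e_j,\qquad
\Delta(f_j)=f_j\otimes K_j^{-1}+1\otimes f_j .
\end{gather*}
The elements $q^h$ and $e_j,f_j$ with $j\neq0$ satisfy the relations of
$U_0=U_q\bigl(gl(m\vert n)\bigr)$. The quantum affine superalgebra has further
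Serre relations involving $e_0$ or $f_0$. They do not affect the notion of an
intertwiner and are not used. Linear maps between $U$-modules carry the adjoint
action
\[
\ad(e_j)X=e_jX-(-1)^{|e_j||X|}K_jXK_j^{-1}e_j,\qquad \ad(f_j)X=[f_j,X]K_j ,
\]
and composition of maps is $U$-linear.

\begin{lemma}\label{L:verma}
Let a $U_0$-module be generated by a vector $v$ of weight $\mu$ annihilated by
\begin{equation}\label{E:ann}
e_1,\quad e_j\ (3\leq j<N),\quad f_j\ (2\leq j<N),\quad
e_1e_2,\quad e_2e_1,\quad f_1f_2,\quad f_2f_1 .
\end{equation}
Then its weights have multiplicity one and are of the form
$\mu+\sum_{l\neq2}a_l(\ve_2-\ve_l)$ with $a_l\in\Z_{\geq0}$, where $a_l\leq1$ for
fermionic $l$.
\end{lemma}

\begin{proof}
The odd reflection at node 1 provides Chevalley generators $e'_j,f'_j$ of $U_0$
for the order $2,1,3,\dots,N$ of the letters
(\cite[Prop.~8.2.1]{yam2}, \cite[\S4]{clark}). Up to Cartan factors, $e_1'$ and
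$f_1'$ are $f_1$ and $e_1$. The generators $e_2'$ and $f'_2$ are $q$-commutators
of $e_1,e_2$ and of $f_1,f_2$, and the others are unchanged. So $v$ is annihilated
by all $f'_j$ and by the $e'_j$ with $j\geq2$. By the PBW theorem \cite{yam1}, the
module is spanned by ordered monomials in the root vectors of weights
$\ve_2-\ve_l$ applied to $v$, each odd root vector occurring at most once.
\end{proof}

\subsection{The Fock modules}

For each bosonic letter, adjoin to the $\ve_l$ an orthogonal vector $\kappa_l$
with $(\kappa_l,\kappa_l)=1$. Introduce oscillators with
$[\varphi_{l,r},\varphi_{l,-r}]=s_lr$ and, for bosonic $l$,
$[\beta_{l,r},\beta_{l,-r}]=r$. Put
\begin{align*}
\varphi_l(z;k)&=\ve_l+\varphi_{l,0}\ln z-\sum_{r\neq0}q^{k|r|}\varphi_{l,r}\frac{z^{-r}}r,\\
\beta_l(z)&=\kappa_l+\beta_{l,0}\ln z-\sum_{r\neq0}\beta_{l,r}\frac{z^{-r}}r .
\end{align*}
The zero modes pair $\ve_l$ and $\kappa_l$ with the momentum. The contractions are
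\begin{equation}\label{E:contr}
\langle\varphi_l(z;k)\varphi_l(w;k')\rangle=s_l\ln(z-q^{k+k'}w),\qquad
\langle\beta_l(z)\beta_l(w)\rangle=\ln(z-w).
\end{equation}
Let $\eta_l=\,:\!e^{-\beta_l}\!:$, $\xi_l=\,:\!e^{\beta_l}\!:$ and
\[
D\xi_l(z)=\frac{\xi_l(qz)-\xi_l(q^{-1}z)}{(q-q^{-1})z}.
\]
For fermionic $l$ put $\chi_l^\pm=1$. For bosonic $l$ let $(\chi_l^+,\chi_l^-)$ be
$(D\xi_l,\eta_l)$ or $(\eta_l,D\xi_l)$, with the first choice for $l=2$. For
$1\leq j<N$ define
\begin{equation}\label{E:cur}
\begin{split}
\Gamma_j^\pm(z)&=\;:\!\exp\Bigl(\pm\varphi_j\bigl(z;\tfrac{\mp1-s_j}2\bigr)
\mp\varphi_{j+1}\bigl(z;\tfrac{\mp1+s_{j+1}}2\bigr)\Bigr)\!:\,,\\
E_j^\pm(z)&=\sum_rE^\pm_{j,r}z^{-r}
=\varsigma_j^\pm\,z:\!\Gamma_j^\pm(z)\chi_j^\pm(z)\chi_{j+1}^\mp(z)\!:\,.
\end{split}
\end{equation}
Here $\varsigma_j^+=1$, and the signs $\varsigma_j^-$ are fixed in
appendix~\ref{A:wheel}. The current $E_j^\pm$ shifts the momentum by a vector
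$\pm\gamma_j$. The mutually inverse shift operators $e^{\pm\gamma_j}$ have parity
$|e_j|$ and satisfy
\begin{equation}\label{E:cocycle}
e^{\gamma_i}e^{\gamma_j}=(-1)^{(\gamma_i,\gamma_j)+|e_i||e_j|}e^{\gamma_j}e^{\gamma_i}.
\end{equation}
For a complex momentum $p$ with all $(\gamma_j,p)\in\Z$, let $\FF(p)$ be the sum
of the Fock spaces with momenta in $p+\sum\Z\gamma_j$. The operator $q^h$ acts by
pairing $h$ with the momentum.

\begin{proposition}\label{P:fock}
On $\FF(p)$, the currents \eqref{E:cur} and the modes
\[
H_{j,r}=\frac{[r]}r\bigl(q^{-s_j|r|/2}\varphi_{j,r}-q^{s_{j+1}|r|/2}\varphi_{j+1,r}\bigr)
\]
satisfy the Drinfeld relations at level one.
\end{proposition}

For standard and alternating signs this is the realization of \cite{ksu,zhang}.
Arbitrary signs are treated in appendix~\ref{A:wheel}. The space $\FF(p)$ becomes
a $U$-module with $e_j=E^+_{j,0}$, $f_j=E^-_{j,0}$, $K_0=q\,q^{\alpha_0}$ and
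\begin{equation}\label{E:f0}
f_0=\varkappa K_0^{-1}Y,\qquad e_0=\varkappa'Y'K_0,\qquad
Y=\ad(e_{N-1})\cdots\ad(e_2)E^+_{1,-1}.
\end{equation}
Here $Y'$ is the corresponding $q$-commutator of $E^-_{1,1},f_2,\dots,f_{N-1}$
(\cite[Thm.~8.5.1]{yam2}, see also \cite{bm}). The constant $\varkappa\neq0$ is
free and determines $\varkappa'$.

The relations of $U$ involving $e_0,f_0$ hold for all $m,n$, including $m=n$.
Indeed, $E^\pm_{1,\mp1}$, $q^{-1}K_1$ and the generators with $j\geq2$ satisfy the
relations of $U_q\bigl(sl(m\vert n)\bigr)$, and $Y,Y'$ are the root vectors of the
highest root. This gives all of them except $[e_1,f_0]=[e_0,f_1]=0$. By the
quadratic Drinfeld relation, $\ad(e_2)E^+_{1,-1}$ is proportional to
$\ad(e_1)E^+_{2,-1}$. Hence $e_1^2=0$ gives $\ad(e_1)Y=0$, that is, $[e_1,f_0]=0$.
The other relation is analogous.

\subsection{The configurations}

A \emph{configuration} is a sequence $(k_r)_{r\in\Z}$ of letters with $k_r=2$ for
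almost all $r$. Its weight is $\sum_r(\ve_2-\ve_{k_r})$ and its energy is
\[
\mathcal E=\sum_r r\,y(k_r,k_{r+1}),\qquad
y(k,l)=\begin{cases}1&\text{if $k>l$, or $k=l$ is fermionic,}\\0&\text{otherwise.}\end{cases}
\]
For $s=(1,-1,1,-1)$ these are the $W^*$-components of \cite{gade2}, with all
letters raised by one. Their contribution to the diagonal element of the corner
transfer matrix Hamiltonian at $q=0$ is $-\mathcal E$. The $W$-components are
obtained by reflecting the lattice, which reverses the signs of the weight and of
this contribution.

\section{The creation algebras}\label{S:cre}

Order the letters other than $2$ by $3<4<\dots<N<1$. A \emph{row} is a word in
these letters which is weakly decreasing and repeats only bosonic letters. A row
$a$ has length $\ell(a)$ and contains the letter $l$ exactly $a_l$ times. For
nonempty rows put
\begin{equation}\label{E:tau}
\tau(a,b)=\begin{cases}\ell(a)&\text{if the concatenation $ab$ is a row,}\\
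\ell(a)-1&\text{otherwise.}\end{cases}
\end{equation}

\begin{definition}
The creation algebra $\mathcal C$ is generated over $\C$ by elements
$\psi_{a;r}$, with $a$ a nonempty row and $r\in\Z$, subject to
\begin{equation}\label{E:cre}
\psi_{a;r}\,\psi_{b;r'}=-\psi_{a;r'+\tau(a,b)}\,\psi_{b;r-\tau(a,b)} .
\end{equation}
The generator $\psi_{a;r}$ has weight $\sum_la_l(\ve_2-\ve_l)$ and energy $r-a_1$.
A monomial is a normal form if all adjacent factors $\psi_{a;r}\psi_{b;r'}$
satisfy $r>r'+\tau(a,b)$. The unit is a normal form.
\end{definition}

This is an algebra of the type studied in \cite{naka}. Fix the sequence of rows in
a monomial, and subtract from each mode the sum of the $\tau$'s to its right. Then
\eqref{E:cre} states antisymmetry in the shifted modes, so the normal forms are a
basis.

\begin{theorem}\label{T:bij}
The configurations are in bijection with the normal forms of $\mathcal C$. The
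bijection preserves weight and energy.
\end{theorem}

\begin{proof}
Cut the word $\dots k_1k_0k_{-1}\dots$ into letters $2$ and maximal rows. Replace
a row $a$ with first letter at position $r$ by $\psi_{a;r}$. The next row $b$ can
start at any $r'\leq r-\ell(a)$, except that equality is excluded if $ab$ is a
row. This is the condition $r>r'+\tau(a,b)$. So the map is bijective, and it
clearly preserves the weight.

Define $y'$ like $y$, using the order $2<3<\dots<N<1$. Then $y'(k_r,k_{r+1})=1$
exactly if a maximal row starts at $r$. Moreover
$y(k,l)=y'(k,l)+\delta_{l,1}-\delta_{k,1}$. Hence $\mathcal E$ is the sum of the
starting positions minus the number of letters $1$.
\end{proof}

\section{Type II vertex operators}\label{S:vo}

\subsection{The evaluation modules}

Let $x_l$ be supercommuting variables, odd exactly for fermionic $l$. The space
$\OO(\lambda)$ has as basis the monomials $x^a$ with $\sum_l a_l=\lambda$ and
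$a_l\in\Z_{\geq0}$ for $l\neq2$. Let $D_l$ be the left derivative with the factor
$a_l$ replaced by $[a_l]$. The $q$-oscillator formulae \cite{fsv}
\begin{equation}\label{E:osc}
e_j=z^{\delta_{j0}}x_{j+1}D_j,\qquad f_j=z^{-\delta_{j0}}s_{j+1}x_jD_{j+1},\qquad
\operatorname{wt}x^a=-\sum_la_l\ve_l ,
\end{equation}
with $K_0=q^{\alpha_0}$, define a $U$-module
$\OO(\lambda)_z=\OO(\lambda)[z^{\pm1}]$. Put
\[
u_0=x_2^\lambda,\qquad u=x_1x_2^{\lambda-1} .
\]
Then $e_1u=u_0$, $e_0u=0$, and $f_ju=0$ for $j\neq0$. For $\lambda=0$, the vector
$u_0$ spans a trivial submodule which is not a direct summand.

Call $\lambda$ \emph{admissible} if $\lambda=0$ or
$q^{2\lambda}\notin\{1,q^2,q^4,\dots\}$, and \emph{generic} if
$q^{2\lambda}\notin q^{2\Z}$. Formulae \eqref{E:osc} give
\begin{equation}\label{E:gen}
e_1^{1-a_1}e_2^{a_3}(e_3e_2)^{a_4}\cdots(e_{N-1}\cdots e_2)^{a_N}u
=\pm\prod_{r=1}^{a_3+\dots+a_N}[\lambda-r]\;x^a .
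\end{equation}
For admissible $\lambda$ the following properties hold.
\begin{enumerate}
\item[(O1)] The vector $u$ generates $\OO(\lambda)$ under the $e_j$ with $j\neq0$.
\item[(O2)] The vector $u$ generates $\OO(\lambda)$ under all the $f_j$.
\item[(O3)] The $f_j$ carry every monomial to a nonzero multiple of $u_0$. The
common kernel of the $e_j$ with $j\neq2$ is $\C u_0$.
\end{enumerate}
The first is \eqref{E:gen}. For the second, note that the $f_j$ move units of the
exponent along the cycle $2\to1\to N\to\dots\to3\to2$. Fill the letters in the
order $3,\dots,N,1$; the only coefficients are $\pm1$ and $\pm[\lambda-r]$ with
$r\geq1$. The third follows by moving the units to the letter $2$, nearest first.

\subsection{The extremal component}

Put $\omega=\ve_2+\kappa_2$. This vector is isotropic and orthogonal to all
$\gamma_j$, and $\gamma_1=\ve_1-\omega$. The shift $e^{\lambda\omega}$ is taken
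even and commuting with the $e^{\gamma_j}$. Let $\nu=1-\lambda$ and $t=q^\lambda$.
A superscript $[\nu]$ on a free field multiplies its $r$-th mode by $[\nu r]/[r]$
and its zero modes by $\nu$. Define
\begin{equation}\label{E:Phi}
\Phi^\lambda(z)=z^{\lambda(\omega,p)}
:\!\exp\Bigl(-\varphi_1(z;-\nu)+\varphi_2^{[\nu]}(z;-1)+\beta_2^{[\nu]}(z)\Bigr)\!:\,.
\end{equation}
Its zero-mode part is $e^{-\gamma_1}e^{-\lambda\omega}z^{-\gamma_1}$. So it is an
odd field from $\FF(p)$ to $\FF(p-\lambda\omega)$, with integral powers of $z$ and
weight $\mu=-\ve_1+\nu\ve_2$.

\begin{theorem}\label{T:vo}
There is a choice of $\varkappa$ in \eqref{E:f0}, independent of $\lambda$ and
$p$, with the following property. For every admissible $\lambda$ there is a unique
$U$-linear and $\C[z^{\pm1}]$-linear map
\[
\Theta^\lambda(\,\cdot\,;z):\OO(\lambda)_z\longrightarrow
\operatorname{Hom}\bigl(\FF(p),\FF(p-\lambda\omega)\bigr)[[z^{\pm1}]]
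\]
with $\Theta^\lambda(u;z)=\Phi^\lambda(z)$. For $\lambda=0$ one has
$\Theta^0(u_0;z)=1$.
\end{theorem}

Another choice of $\varkappa$ only rescales the spectral parameter. Let
$V(\lambda)$ be the restricted dual of $\OO(\lambda)$, with dual basis $v_a$ and
with the action for which $\sum v_a\otimes x^a$ is invariant. The theorem says
that
\[
\sum_av_a\otimes\Theta^\lambda(x^a;z):\ \FF(p)\longrightarrow
V(\lambda)_z\otimes\FF(p-\lambda\omega)
\]
is a type II vertex operator. Its components are given explicitly by
\eqref{E:gen}.

Write $\Phi=\Phi^\lambda(z)$. The currents $E_1^-(w)$ and $E_2^+(w)$ are sums of
two terms, containing $\xi_2(q^{\pm1}w)$ and labelled $(\pm)$. From
\eqref{E:contr} one obtains the following contraction factors, apart from the
signs \eqref{E:cocycle}:
\begin{equation}\label{E:table}
\renewcommand{\arraystretch}{1.9}
\begin{array}{c|c|c}
X&X(w)\,\Phi&\Phi\,X(w)\\\hline
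E_1^{-(\pm)}&q^{\pm\nu}w-z&z-q^{\pm\nu}w\\
E_1^+&\dfrac1{w-t^{-1}z}&\dfrac1{z-t^{-1}w}\\
E_2^{+(+)}&q^\nu&\dfrac{z-q^\nu w}{z-q^{-\nu}w}\\
E_2^{+(-)}&q^{-\nu}\dfrac{w-q^\nu z}{w-q^{-\nu}z}&1
\end{array}
\end{equation}
All other currents have trivial contraction with $\Phi$. So $\Phi$ supercommutes
with all $E_j^-$ and with the $E^+_j$ for $j\geq3$. By \eqref{E:f0},
\begin{equation}\label{E:easy}
\ad(f_j)\Phi=0\ \ (j\neq0),\qquad \ad(e_j)\Phi=0\ \ (j\neq1,2).
\end{equation}
For $j=1,2$ and $v=q^{(\alpha_j,\mu)}$, the table gives
\begin{equation}\label{E:quad}
(w-vz)\,E_j^+(w)\,\Phi=(-1)^{|e_j|}(vw-z)\,\Phi\,E_j^+(w).
\end{equation}
Thus $\Phi$ behaves like a Drinfeld current attached to the nodes $1$ and $2$.

\begin{lemma}\label{L:two}
For generic $\lambda$,
\begin{align}
[\lambda]\ad(e_1e_2)\Phi&=(-1)^{|e_2|}[\lambda-1]\ad(e_2e_1)\Phi,\label{E:id1}\\
[\lambda-1]\ad(f_0)\Phi&=c\,\varkappa\,z^{-1}\ad(e_{N-1}\cdots e_3e_1e_2)\Phi,\label{E:id2}
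\end{align}
where $c\neq0$ does not depend on $\lambda$ or $p$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{L:wheel} of appendix~\ref{A:wheel} to the fields
$E_1^+(w_1)$, $E_2^+(w_2)$, $\Phi$. The edges $12$, $13$, $23$ carry the numbers
$q$, $t^{-1}$, $t/q$. For generic $\lambda$ the wheels are
\[
(w_1,w_2)=(tz,\,tz/q),\qquad(w_1,w_2)=(z/t,\,qz/t).
\]
The contraction of $E_1^+(w_1)$ with $E_2^{+(\pm)}(w_2)$ is
$(w_1-q^{-1}w_2)/(w_1-q^{\pm1}w_2)$. With \eqref{E:table}, the two terms of the
numerator $\mathcal N$ are therefore divisible by
\[
(w_1-q^{-1}w_2)(w_2-tz/q)\qquad\text{and}\qquad(w_1-qw_2)(w_2-qz/t).
\]
Each product vanishes on both wheels. So it suffices to compare rational
functions.

Reversing the order of the pairs $12$, $13$, $23$ produces, besides Koszul signs,
the factors
\[
\rho_1=\frac{w_1-qw_2}{qw_1-w_2},\qquad\rho_2=\frac{tw_1-z}{w_1-tz},\qquad
\rho_3=\frac{qw_2-tz}{tw_2-qz}.
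\]
Put
\[
G=(q-q^{-1})\,\frac{q(1-t^2)w_1z+t(q^2-1)w_1w_2+(t^2-q^2)w_2z}
{(qw_1-w_2)(w_1-tz)(tw_2-qz)} .
\]
Multiplying out gives
\begin{equation}\label{E:rat}
\begin{split}
(1-qt^{-1}\rho_1\rho_2)(1-tq^{-1}\rho_3)&=[\lambda-1]\,zG,\\
(\rho_1-t\rho_3)(1-t^{-1}\rho_2)&=[\lambda]\,zG,\\
w_1^{-1}(\rho_1-q)(1-q\rho_2\rho_3)&=qG .
\end{split}
\end{equation}
Let $Y_2=\ad(e_2)E^+_{1,-1}$. After taking constant terms in $w_1,w_2$, the
left-hand sides correspond to
\[
\ad(e_1e_2)\Phi,\qquad(-1)^{|e_2|}\ad(e_2e_1)\Phi,\qquad
(-1)^{|e_2|}\bigl(Y_2\Phi-(-1)^{|Y_2|}q\,\Phi Y_2\bigr).
\]
The first two lines of \eqref{E:rat} give \eqref{E:id1}. Since
$(\alpha_0,\mu)=1$, formula \eqref{E:f0} yields
\[
\ad(f_0)\Phi=\varkappa q^{s_N}\bigl(Y\Phi-(-1)^{|Y|}q\,\Phi Y\bigr).
\]
For $3\leq j<N$, both $e_j$ and $K_j$ supercommute with $\Phi$. So the last
bracket equals $\ad(e_{N-1}\cdots e_3)\bigl(Y_2\Phi-(-1)^{|Y_2|}q\Phi Y_2\bigr)$.
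The first and third lines of \eqref{E:rat} now give \eqref{E:id2}.
\end{proof}

\subsection{Proof of Theorem \ref{T:vo}}

Uniqueness follows from (O1). In the first three steps $\lambda$ is generic.

\emph{Step 1: the action of $U_0$.} Let $\Phi_0=\ad(e_1)\Phi$. By \eqref{E:easy},
$\ad(f_1)\Phi_0=-[\lambda]\Phi$. Together with $e_1^2=0$ and \eqref{E:easy}, this
shows that all elements \eqref{E:ann} except possibly $e_1e_2$ annihilate
$\Phi_0$. By \eqref{E:id1}, $\ad(e_1e_2)\Phi_0$ is a multiple of
$\ad(e_1^2e_2)\Phi=0$.

The vector $u_0$ has the same weight as $\Phi_0$, is annihilated by \eqref{E:ann},
and generates $\OO(\lambda)$ because $f_1u_0=-[\lambda]u$. The weights of
$\OO(\lambda)$ attain the bound in Lemma~\ref{L:verma}. So $\OO(\lambda)$ is the
universal module with these relations. Hence there is a $U_0$-linear map $\Theta$
with $\Theta(u_0)=\Phi_0$, and then $\Theta(u)=\Phi$.

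\emph{Step 2: the generator $f_0$.} One has $f_0u=z^{-1}x_Nx_2^{\lambda-1}$ and
\[
e_{N-1}\cdots e_3e_1e_2\,u=\pm[\lambda-1]\,x_Nx_2^{\lambda-1}.
\]
By \eqref{E:id2}, one choice of $\varkappa$ gives $\ad(f_0)\Phi=\Theta(f_0u)$ for
all $\lambda$ and $p$. The map $\ad(f_0)\Theta-\Theta f_0$ supercommutes with the
$e_j$ for $j\neq0$ and vanishes on $u$. By (O1) it is zero.

\emph{Step 3: the generator $e_0$.} The map $\Theta$ now commutes with all $f_j$
and all $K_j$. Therefore $\ad(e_0)\Theta-\Theta e_0$ supercommutes with all $f_j$.
It vanishes on $u$ by \eqref{E:easy}, so it is zero by (O2).

\emph{Step 4: specialisation.} For any admissible $\lambda$, define $\Theta(x^a)$
by \eqref{E:gen}, with $\Phi$ in place of $u$. Identify $\FF(p-\lambda\omega)$ with
$\FF(p)$ through $e^{\lambda\omega}$. Since $(\omega,\gamma_j)=0$, the matrix
elements of $\Phi$ and of the generators are Laurent polynomials in $t$. The
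generators have finitely many nonzero entries in each row and column. So each
matrix element of an intertwining condition is a rational function of $t$, whose
denominator is a product of factors $[\lambda-r]$ with $r\geq1$. It vanishes for
generic $\lambda$, hence for all admissible $\lambda$.

Finally, $\Phi^0(z)$ is the normal-ordered inverse of $z^{-1}E_1^+(z)$. By
\eqref{E:table},
\[
E_1^+(w)\Phi^0(z)+\Phi^0(z)E_1^+(w)=\sum_{r\in\Z}(z/w)^r .
\]
Its constant term in $w$ gives $\Theta^0(u_0;z)=1$. \qed

\section{The commutation relations}\label{S:zf}

The contractions \eqref{E:contr} give
\begin{gather}
\Phi^\lambda(z)\Phi^{\lambda'}(w)=z\,g(w/z):\!\Phi^\lambda(z)\Phi^{\lambda'}(w)\!:\,,
\label{E:PP}\\
g(y)=\frac{(q^{\lambda-\lambda'}y;q^2)_\infty\,(q^{\lambda'-\lambda}y;q^2)_\infty}
{(q^{\lambda+\lambda'}y;q^2)_\infty\,(q^{2-\lambda-\lambda'}y;q^2)_\infty}.\notag
\end{gather}
Both $g$ and the normal-ordered product are symmetric in the two factors. For
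$\lambda=\lambda'=0$ one has $g(y)=1-y$.

\begin{theorem}\label{T:zf}
Let $\lambda,\lambda'$ be admissible. Over $\C(z,w)$ there is a unique $U$-linear
isomorphism
\[
\check R(z/w):\OO(\lambda)_z\otimes\OO(\lambda')_w\to\OO(\lambda')_w\otimes\OO(\lambda)_z
\]
which maps $u\otimes u$ to $u\otimes u$. Write
$\check R(a\otimes b)=\sum\check R_{ab}^{cd}\,c\otimes d$ for basis vectors. Then
\begin{equation}\label{E:zf}
\frac{\Theta^\lambda(a;z)\,\Theta^{\lambda'}(b;w)}{z\,g(w/z)}
=\sum_{c,d}\check R_{ab}^{cd}(z/w)\,
\frac{\Theta^{\lambda'}(c;w)\,\Theta^\lambda(d;z)}{w\,g(z/w)} .
\end{equation}
The matrix elements of all quotients in \eqref{E:zf} are expansions of rational
functions, and \eqref{E:zf} is an identity of these functions.
\end{theorem}

\begin{proof}
Let $\Pi(a\otimes b)$ be the left-hand side. Embed $\C(z,w)$ in $\C(z)((w))$ and
extend $\Pi$ linearly. The map $\Pi$ is $U$-linear. By \eqref{E:PP}, the matrix
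elements of $\Pi(u\otimes u)$ are Laurent polynomials. By
Lemma~\ref{L:tensor}(a) of appendix~\ref{A:tensor}, $u\otimes u$ generates the
tensor product. So all matrix elements of $\Pi$ are rational. The image of $\Pi$
is the $U$-module generated over $\C(z,w)$ by the matrix of
$:\!\Phi^\lambda(z)\Phi^{\lambda'}(w)\!:$.

Next, $\Pi(u_0\otimes u_0)\neq0$. If $\lambda,\lambda'\neq0$, this holds because
$u_0\otimes u_0$ is a generator as well. Otherwise one factor is
$\Theta^0(u_0)=1$. The other factor is $1$ too, or is mapped by $\ad(f_1)$ to a
nonzero multiple of \eqref{E:Phi}. By Lemma~\ref{L:tensor}(b), $\Pi$ is injective.

The map $\Pi'$ for the opposite order is also injective, and
$\Pi'(u\otimes u)=\Pi(u\otimes u)$. So the two images agree, and
$\check R=\Pi'^{-1}\Pi$ has the stated properties. It is unique because
$u\otimes u$ is a generator. In particular it is unchanged when $z$ and $w$ are
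rescaled simultaneously.
\end{proof}

For $\lambda=\lambda'=0$ put $S=-\check R$ and $\Theta=\Theta^0$. Then
\eqref{E:zf} reads
\begin{equation}\label{E:zf0}
\Theta(a;z)\,\Theta(b;w)=\sum_{c,d}S_{ab}^{cd}(z/w)\,\Theta(c;w)\,\Theta(d;z).
\end{equation}
Since $\Theta(u_0)=1$ and $\Pi'$ is injective, $S(u_0\otimes u_0)=u_0\otimes u_0$.
Terms with $c=u_0$ or $d=u_0$ are linear in the vertex operators.

\section{The limit $q\to0$}\label{S:lim}

In this section $\lambda=\lambda'=0$, and $q$ is transcendental and treated as a
variable. It is convenient to write $N+1$ and $N+2$ for the letters $1$ and $2$.
A row $a=l_1\dots l_r$ is identified with the basis vector
\begin{equation}\label{E:basis}
z^{a_1}\,\frac{x_{l_1}\cdots x_{l_r}\,x_2^{-r}}{\prod_{l\neq2}[a_l]!}\in\OO(0)_z .
\end{equation}
The empty row $\emptyset$ is $u_0$. In this basis the spectral parameter appears
in $e_1,f_1$ and not in $e_0,f_0$. Put $\zeta=z/w$.

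\begin{theorem}\label{T:lim}
In the basis \eqref{E:basis}, all entries of $S$ are rational in $q$ and $\zeta$
and regular at $q=0$. Their limit $S_0$ is given, for all rows $a,b$ including the
empty one, by
\begin{equation}\label{E:S0}
S_0(a\otimes b)=
\begin{cases}
-\zeta^{\ell(a)}\,(a\otimes b-ab\otimes\emptyset)+\emptyset\otimes ab
&\text{if $ab$ is a row,}\\
-\zeta^{\ell(a)-1}\,a\otimes b&\text{otherwise.}
\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
The matrix $S$ will be determined by induction on $\ell(a)+\ell(b)$, using
elements of $U$ that remove one letter.

\emph{Step 1: the operators.} For $3\leq l<k\leq N+2$ define $X_{l,l+1}=e_l$ and
\[
X_{lk}=X_{l+1,k}\,e_l-(-1)^{|e_l||X_{l+1,k}|}q^{s_{l+1}}e_l\,X_{l+1,k}.
\]
One has $D_lx_l=[1-s_la_l]$, and $[1-sr]+sq^s[r]=q^r$ holds for $s=-1$ and for
$s=1$, $r\in\{0,1\}$. Hence, apart from the spectral parameter, $X_{lk}$ acts as
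$q^{a_{l+1}+\dots+a_{k-1}}x_kD_l$. By induction on $k-l$, it acts on the tensor
product as
\[
X_{lk}\otimes1+q^{\ve_l-\ve_k}\otimes X_{lk}
+\sum_{l<i<k}(1-q^{2s_i})\bigl(q^{\ve_i-\ve_k}\otimes X_{ik}\bigr)(X_{li}\otimes1).
\]
Put $A_l=X_{l,N+2}$. On one factor, $A_l$ is regular at $q=0$. Its limit removes
$l$ if $l$ is the first letter of the row, and is zero otherwise.

On a row $a$, the operator $q^{\ve_l-\ve_2}$ is $q^{\ell(a)-s_la_l}$. The exponent
is nonnegative. It vanishes only for $a=\emptyset$, and for $a=l$ fermionic. In
the $i$-th term of the sum, the factors $1-q^{2s_i}$, $q^{\ve_i-\ve_2}$ and
$[a_i+1]$ combine to $s_iq^{\ell(a)-1}(1+O(q))$. Such a term requires $a_l\geq1$.
So it is regular, and it survives at $q=0$ only for $a=l$. There its sign $s_i$
combines with the Koszul sign $-s_i$ to $-1$. Thus $\Delta(A_l)$ is regular at
$q=0$, with limit
\begin{equation}\label{E:A}
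\begin{aligned}
\bar A_l(la\otimes b)&=z\,a\otimes b&&\text{if $lab$ is a row or $a\neq\emptyset$},\\
\bar A_l(l\otimes kb)&=z\,\emptyset\otimes kb-w\,k\otimes b&&\text{if $lk$ is not a row},\\
\bar A_l(\emptyset\otimes lb)&=w\,\emptyset\otimes b ,
\end{aligned}
\end{equation}
and $\bar A_l=0$ on the other basis vectors.

Now reverse the order of the letters, interchange the tensor factors, and replace
the $e_j$ by the $s_{j+1}f_j$. The same computation gives elements $B_l$ built from
$f_2,\dots,f_{l-1}$, with no spectral parameter. Up to a sign depending only on
$l$ and the total parity, the limit of $\Delta(B_l)$ is
\begin{equation}\label{E:B}
\begin{aligned}
\bar B_l(a\otimes bl)&=a\otimes b&&\text{if $abl$ is a row or $b\neq\emptyset$},\\
\bar B_l(ak\otimes l)&=ak\otimes\emptyset-a\otimes k&&\text{if $kl$ is not a row},\\
\bar B_l(al\otimes\emptyset)&=a\otimes\emptyset ,
\end{aligned}
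\end{equation}
and $\bar B_l=0$ on the other basis vectors.

\emph{Step 2: regularity.} The $\bar A_l,\bar B_l$ have no common kernel in
positive total length. To see this, let $\sum y_{a,b}\,a\otimes b$ be annihilated
by all of them. For a row $la$ with $a\neq\emptyset$, the only vector whose image
under $\bar A_l$ involves $a\otimes b$ is $la\otimes b$. So $y_{a,b}=0$ for
$\ell(a)\geq2$, and likewise for $\ell(b)\geq2$. The coefficient of
$\emptyset\otimes k$ under $\bar A_l$ then gives $y_{l,k}=0$. Finally
$zy_{l,\emptyset}+wy_{\emptyset,l}=0$ and $y_{l,\emptyset}+y_{\emptyset,l}=0$, so
these coefficients vanish too.

Hence on each weight space of positive length, the map formed by all
$\Delta(A_l),\Delta(B_l)$ has a left inverse that is rational and regular at $q=0$.
The same holds with $z$ and $w$ interchanged. Since $S$ intertwines these
operators and fixes $\emptyset\otimes\emptyset$, induction on the length shows
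that $S$ is rational and regular. It also shows that $S_0$ is the only map which
fixes $\emptyset\otimes\emptyset$ and satisfies
\[
S_0\bar A_l=\bar A'_lS_0,\qquad S_0\bar B_l=\bar B_lS_0 .
\]
The prime denotes the interchange of $z$ and $w$.

\emph{Step 3: verification.} Let $S_0$ be given by \eqref{E:S0}. It maps
$a\otimes\emptyset$ to $\emptyset\otimes a$ and back. The two sides of the first
equation have the following common values:
\[
\begin{array}{lll}
la\otimes b,&lab\text{ a row}:&z\,S_0(a\otimes b),\\
la\otimes b,&lab\text{ not a row},\ a\neq\emptyset:&-w\,\zeta^{\ell(a)}\,a\otimes b,\\
l\otimes kb,&lk\text{ not a row}:&z\,k\otimes b-w\,\emptyset\otimes kb,\\
\emptyset\otimes lb:&&w\,b\otimes\emptyset .
\end{array}
\]
The two sides of the second equation have the common values
\[
\begin{array}{lll}
a\otimes bl,&abl\text{ a row}:&S_0(a\otimes b),\\
a\otimes bl,&abl\text{ not a row},\ b\neq\emptyset:&-\zeta^{\ell(a)-1}\,a\otimes b,\\
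ak\otimes l,&kl\text{ not a row}:&\zeta^{\ell(a)}\,(a\otimes k-ak\otimes\emptyset),\\
al\otimes\emptyset:&&\emptyset\otimes a .
\end{array}
\]
On all other basis vectors both sides vanish.
\end{proof}

For nonempty rows put $\psi_a(z)=q\,\Theta(a;z)=\sum_r\psi_{a;r}z^r$. In terms of
these fields, the linear terms of \eqref{E:zf0} acquire a factor $q$, and the
quadratic terms are unchanged. By Theorem~\ref{T:lim}, the relations tend to
\[
\psi_a(z)\psi_b(w)=-(z/w)^{\tau(a,b)}\,\psi_a(w)\psi_b(z).
\]
These are the defining relations \eqref{E:cre} of $\mathcal C$. The energy $r-a_1$
of $\psi_{a;r}$ is the corresponding power of $z$ when the factor $z^{a_1}$ in
\eqref{E:basis} is removed. So the creation algebra of Theorem~\ref{T:bij} is the
limit of the commutation relations of the vertex operators, in every rank.

\section{The case $gl(2\vert2)$}\label{S:22}

Let $s=(1,-1,1,-1)$, $(\chi_4^+,\chi_4^-)=(\eta_4,D\xi_4)$ and $\lambda=0$. The
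basis of $\mathring V$ in \cite[\S6]{gade2} corresponds to rows by
\[
v_{1,-1}\leftrightarrow\emptyset,\quad v_{2,t}\leftrightarrow1\,4^t,\quad
v_{3,t}\leftrightarrow1\,4^t\,3,\quad v_{0,t}\leftrightarrow4^t\,3,\quad
v_{1,t}\leftrightarrow4^{t+1},
\]
where $t$ is now a nonnegative integer. The factors $[m]/m$ printed there in the
action of $E^{1,+}_m$ and $E^{2,-}_m$ on $v_{1,-1}$ must be read as $1$. Otherwise
these generators would not anticommute.

\begin{corollary}\label{C:gade}
Conjecture 2 of \cite{gade2} holds. For each of the modules $V_I$, $I=0,1,3,4$,
defined there, a type II vertex operator $V_I\to\mathring V_z\otimes V_I$ exists,
with $\Phi_{1,-1}(z)=1$ and $\Phi_{2,0}(z)=\Phi^0(qz)$. It satisfies
$\Phi(z)\Phi(w)=-\bar R(z/w)\Phi(w)\Phi(z)$ as an identity of rational matrix
elements, where the R-matrix is normalised to $1$ on $v_{2,0}\otimes v_{2,0}$.
\end{corollary}

\begin{proof}
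The fields $\beta^1,\beta^2$ of \cite{gade2} are $\beta_2,\beta_4$, and its modes
$H^j_r$ have the same commutators as the $H_{j,r}$. The currents and $\Phi^0$
involve the $\varphi$-oscillators only through the $H_{j,r}$. The cocycle factors
of \cite{gade2} satisfy \eqref{E:cocycle}. So $V_I$ is obtained from a module
$\FF(p)$ in three steps. One restricts to the subspace created by the $H_{j,-r}$
and $\beta_{l,-r}$, divides by the images of the central modes
$H_{1,-r}+H_{3,-r}$, and takes the kernel of the zero mode of $\eta_4$.

The field $\Phi^0$ is built from the $H_{1,r}$, from $\beta_2$ and from
$e^{-\gamma_1}$. So it respects each step, and by \eqref{E:gen} so do all
components. Theorems~\ref{T:vo} and \ref{T:zf} therefore descend to $V_I$. The
field $\Phi^0(qz)$ is the component proposed in \cite{gade2}. The free constants
$C,C_m$ there multiply central modes that act on $V_I$ by scalars, so they only
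change the overall normalisation. Covariance under the grading operator holds for
$\Phi^0$, and extends to all components by \eqref{E:gen}.

It remains to identify $V(0)$ with $\mathring V$. They have the same weights. Each
is generated over $U_0$ by its vector of weight zero. For $V(0)$ this holds
because every nonzero $U_0$-submodule of $\OO(0)$ contains $u_0$. For weight
reasons, these vectors are annihilated by \eqref{E:ann} with $e$ and $f$
interchanged. By Lemma~\ref{L:verma} and the Chevalley involution, both modules
are the universal module with these relations.

The extension of the $U_0$-module $\OO(0)$ to $U$ is unique up to rescaling $z$.
Indeed, by (O1), $f_0$ is determined by $f_0u$, which lies in a one-dimensional
weight space. By (O2), $e_0$ is then determined by $e_0u=0$. So the vertex operator
with $\Phi_{2,0}(z)=\Phi^0(qz)$ has values in $\mathring V_{cz}\otimes V_I$ for
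some constant $c$. As shown in \cite[\S6]{gade2}, this forces
\[
[H_{2,1},\Phi_{2,0}(z)]=-q^{1/2}cz\,\Phi_{2,0}(z).
\]
Formula \eqref{E:Phi} gives the same relation with $c=1$. Finally, the commutation
relation is the transpose of \eqref{E:zf0}.
\end{proof}

The sentence following the conjecture in \cite{gade2} needs a correction. It
states that the R-matrix has only diagonal entries involving $v_{1,-1}$. Write
$P,Q,T$ for the images under $\Theta$ of $x_1x_2^{-1}$, $x_3x_2^{-1}$ and
$x_1x_3x_2^{-2}$. Applying $\ad(e_1e_2)$ to $P(z)P(w)+P(w)P(z)=0$ gives
\begin{multline*}
Q(z)P(w)+Q(w)P(z)+q^{-1}\bigl(P(z)Q(w)+P(w)Q(z)\bigr)\\
=(q^{-1}-q)\bigl(T(z)+T(w)\bigr).
\end{multline*}
The linear terms come from off-diagonal entries. Their leading order in $q$ agrees
with \eqref{E:S0}.

The creation algebras of \cite{gade2} are not affected by this correction. Let $a$
and $b$ be the rows for $v_{j,t}$ and $v_{j',t'}$. In terms of the modes $r-a_1$,
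the shift in \eqref{E:cre} is $\tau(a,b)-a_1+b_1$. By \eqref{E:tau} it equals $t$
for $j=2$, $t+b_1$ for $j=0,3$, and $t+1$ for $j=1$. This is the shift
$t+\theta_{j,j'}$ of \cite{gade2}. So \eqref{E:cre} gives the relations of the
algebra $\mathcal A^*$ there. Reversing the order of the factors and the signs of
the modes gives those of $\mathcal A$. Theorem~\ref{T:bij} thus contains Result 3
of \cite{gade2}.

\appendix

\section{Products of fields}\label{A:wheel}

The following lemma is a form of the wheel conditions known from shuffle algebras
\cite{enr,tsy}. Let fields $y_1(w_1),\dots,y_k(w_k)$ be the vertices of a graph
which is a single cycle. Each edge $e=\{i<j\}$ carries a number $v_e\neq0$ with
$v_e^2\neq1$. For an ordering $\sigma$ of the fields, let $y_\sigma$ be their
product with its Koszul sign. Let $R_\sigma$ be the product over the edges of
$(w_i-v_ew_j)^{-1}$ if $i$ precedes $j$, and of $(v_ew_i-w_j)^{-1}$ otherwise.

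Assume that $y_\sigma=\mathcal N\,\iota_\sigma R_\sigma$ for all $\sigma$. Here
$\iota_\sigma$ is the expansion in which variables further left are larger, and
$\mathcal N$ is independent of $\sigma$ and has Laurent polynomial matrix
elements. A \emph{wheel} is a point with $w_i/w_j\in\{v_e,v_e^{-1}\}$ for all
edges.

\begin{lemma}\label{L:wheel}
Suppose that $\mathcal N$ vanishes on all wheels. If Laurent polynomials
$c_\sigma$ satisfy $\sum c_\sigma R_\sigma=0$, then $\sum c_\sigma y_\sigma=0$.
\end{lemma}

\begin{proof}
Put $Q_e=(w_i-v_ew_j)(v_ew_i-w_j)$. The quotient of the Laurent polynomial ring by
all but one of the $Q_e$ is a product of copies of $\C[w_1^{\pm1}]$. On each copy
the last $Q_e$ is zero or a unit. So the $Q_e$ generate the ideal of the wheels,
and each matrix element of $\mathcal N$ has the form $\sum Q_e\mathcal N_e$.

In $Q_eR_\sigma$, the remaining denominators belong to a path. The ratios
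$w_i/w_j$ along a path are independent variables. In each of them, use partial
fractions, and expand the pole at $v_{e'}$ in $w_j/w_i$ and the pole at
$v_{e'}^{-1}$ in $w_i/w_j$. This rule is linear over Laurent polynomials and does
not depend on $\sigma$. It maps $Q_eR_\sigma$ to $Q_e\,\iota_\sigma R_\sigma$.
Hence $Q_e\sum c_\sigma\iota_\sigma R_\sigma=0$ for every $e$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:fock}]
The commutators involving $H_{j,r}$ are immediate. Put $d=(s_j+s_{j+1})/2$. By
\eqref{E:contr}, the nontrivial contraction factors are
\begin{align*}
\Gamma_j^\pm\Gamma_j^\pm&:\ \bigl((z-w)(z-q^{\mp2}w)\bigr)^{d},&
\Gamma_j^\pm\Gamma_j^\mp&:\ \bigl((z-qw)(z-q^{-1}w)\bigr)^{-d},\\
\Gamma_j^\pm\Gamma_{j+1}^\pm&:\ (z-q^{\mp1}w)^{-s_{j+1}},&
\Gamma_j^\pm\Gamma_{j+1}^\mp&:\ (z-w)^{s_{j+1}},
\end{align*}
and the second line also holds with $j$ and $j+1$ interchanged on the $\Gamma$'s.
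For bosonic $l$, the product $\chi_l^\pm(z)\chi_l^\pm(w)$ is antisymmetric and has
no poles. The product $\chi_l^+(z)\chi_l^-(w)$ has simple poles at $z=q^{\pm1}w$,
whose residues contain no oscillators. As a rational function it equals
$-\chi_l^-(w)\chi_l^+(z)$.

With \eqref{E:cocycle}, these facts give the quadratic relations and
$[E_i^+(z),E_j^-(w)]=0$ for $i\neq j$. They also show that $E_j^+(z)E_j^-(w)$ has
only simple poles, at $z=q^{\pm1}w$. The residues are the two Cartan currents with
the required coefficients, up to a common sign. This sign fixes $\varsigma_j^-$.

Each Serre relation involves $E_j^\pm(z_1)$, $E_j^\pm(z_2)$ and one or two
neighbouring currents. They form a triangle if $j$ is even and a square if $j$ is
odd. The corresponding identity $\sum c_\sigma R_\sigma=0$ is the Serre relation in
the shuffle algebra, which holds for all choices of signs \cite{tsy}. By
Lemma~\ref{L:wheel}, only the vanishing on wheels has to be checked.

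If $s_j=s_{j+1}=1$, then $\mathcal N$ is divisible by the polynomial $Q_e$ of the
edge joining $z_1$ and $z_2$. Otherwise a neighbour, with variable $w$, shares a
bosonic letter $l$ with the node $j$. Then $\mathcal N$ is the product of
$Q_{z_1w}Q_{z_2w}\,\chi_l^\pm(z_1)\chi_l^\pm(z_2)\chi_l^\mp(w)$ and a factor
regular on the wheels. Each term of the triple product has a contraction factor
\[
\frac{y_1-y_2}{(y_1-y)(y_2-y)}=\frac1{y_2-y}-\frac1{y_1-y},
\]
where $y_1,y_2,y$ are $q$-shifts of $z_1,z_2,w$. So one of $Q_{z_1w},Q_{z_2w}$
remains uncancelled in each summand, and $\mathcal N$ vanishes on the wheels.
\end{proof}

\section{Tensor products of evaluation modules}\label{A:tensor}

\begin{lemma}\label{L:tensor}
Let $\lambda,\lambda'$ be admissible, and let
$M=\OO(\lambda)_z\otimes\OO(\lambda')_w$ over $\C(z,w)$.
\begin{enumerate}
\item[(a)] The vector $u\otimes u$ generates $M$. If $\lambda,\lambda'\neq0$, so
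does $u_0\otimes u_0$.
\item[(b)] Every nonzero submodule of $M$ contains $u_0\otimes u_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The proof uses the standard limit $z\to\infty$. Rescaling the monomials moves the
spectral parameters from the node $0$ to any chosen node $i$. For a submodule
$M'$, let $M'_\infty$ consist of the values at $z=\infty$ of those elements which
are regular there. The weight spaces are finite-dimensional, so $M'$ and
$M'_\infty$ have the same weight multiplicities. The space $M'_\infty$ is stable
under $\Delta(e_j)$ and $\Delta(f_j)$ for $j\neq i$, and under the limit
$1\otimes f_i$ of $\Delta(f_i)$.

(a) Take $i=0$, and let $M'$ be generated by $u\otimes u$. Since $f_ju=0$ for
$j\neq0$, property (O2) gives $u\otimes\OO(\lambda')\subset M'_\infty$. Applying
the $\Delta(e_j)$ and using (O1) inductively shows that $M'_\infty$ is the whole
space. For $u_0\otimes u_0$ use the same argument with $i=1$. Here $f_ju_0=0$ for
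$j\neq1$. For nonzero admissible parameters, $u_0$ generates under the $f_j$, and
also under the $e_j$ with $j\neq1$.

(b) Take $i=2$. Each $e_j$ with $j\neq2$ lowers the height
$\sum_{l=3}^{N+1}(N+2-l)a_l$ of a monomial by one. So $M'_\infty$ contains a weight
vector $y=\sum_by_b\otimes b\neq0$ annihilated by these $\Delta(e_j)$. Choose $b$
of maximal height with $y_b\neq0$. Then $e_jy_b=0$ for $j\neq2$, so $y_b$ is a
multiple of $u_0$ by (O3).

Let $\pi$ extract the coefficient of $u_0$ in the first factor. Then
$\pi(y)\neq0$. For $j\neq2$ the image of $f_j$ has no component along $u_0$.
Therefore $\pi(M'_\infty)$ is stable under all $f_j$, and it contains $u_0$ by
(O3). So $M'$ has a nonzero vector of the weight of $u_0\otimes u_0$. This weight
space of $M$ is one-dimensional.
\end{proof}

\end{document}
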